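# A short proof of the Gallagher–Paicu theorem by rotating the Navier–Stokes nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallagher and Paicu constructed an incompressible, scale-invariant model of the Navier–Stokes equations, in dimensions 2 and 3. It is globally well posed for small data in $BMO^{-1}$, yet it blows up in all Besov norms for certain large data whose Navier–Stokes solution is global. We give a short proof of their theorem. If the convective term is turned through a right angle, the equation for swirling flows becomes exactly $\partial_tF=\Delta F+F^2$, and blow-up follows from Jensen's inequality. For the same data, the Navier–Stokes solution is the heat flow when $d=2$ and a small perturbation of it when $d=3$. A final section proves more: every Besov norm tends to infinity at the first singular time.

## 1. Introduction

Let $d\in\{2,3\}$ and let $\mathbb P$ be the Leray projector on $\mathbb R^d$. For divergence-free data $u_0$ we compare

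$$\partial_tu-\Delta u=-\mathbb P(u\cdot\nabla u)\tag{NS}$$

with a model equation

$$\partial_tu-\Delta u=Q(u,u).\tag{TNS}$$

The main theorem of Gallagher and Paicu [GP, Theorem 1] asserts that there is a bilinear operator $Q$, given by a matrix of Fourier multipliers of order one, with the following properties.

- (TNS) preserves $\operatorname{div}u=0$ and is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.
- Small data in $BMO^{-1}$ give a unique global solution.
- There are smooth data, arbitrarily large in $\dot B^{-1}_{\infty,\infty}$, for which the solution of (TNS) blows up in all Besov norms while the solution of (NS) is global.

### Previous work

To my knowledge, the proof in [GP] is the simplest available for the whole statement. It has four parts.

1. Matrix symbols supported in cones are built, separately for $d=2$ and $d=3$, to preserve positivity of the Fourier transform.
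2. Blow-up is obtained by Montgomery-Smith's induction over dyadic frequencies [MS].
3. The Koch–Tataru theory [KT] is carried over to the new symbols.
4. Global existence for (NS) is imported from Leray's theorem when $d=2$, and from the large-data theorem of Chemin and Gallagher [CG1] when $d=3$.

Other blow-up models address different statements. Tao's averaged equation [T] also keeps the energy identity, and needs a much longer construction. Plecháč and Šverák [PS] and Jin and Zhou [JZ] reduce model systems to scalar equations on radial vector fields, which are not divergence free. Jin and Zhou give a short test-function proof of blow-up in dimension at least five, and sketch an incompressible variant in a slab of one more dimension.

### The meaning of blow-up

In [MS] and [GP], all terms of Duhamel's formula are nonnegative in Fourier variables. The Picard iterates therefore increase to a limit, with values in $[0,\infty]$, which extends the smooth solution to all times. What those papers prove is that, at a certain finite time, this extension (like any other nonnegative solution) lies in no Besov space.

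Theorem 1 gives this conclusion, with positivity in physical space. Theorem 2 gives the stronger one that all Besov norms of the smooth solution tend to infinity.

### Results

Write $x_h=(x_1,x_2)$, regarded also as a horizontal vector of $\mathbb R^d$, and let $r=|x_h|$. Put
$$Jx=(-x_2,x_1)\quad(d=2),\qquad Jx=(-x_2,x_1,0)\quad(d=3).$$
Our model is
$$\partial_tu-\Delta u+J(u\cdot\nabla u)=-\nabla p,\qquad \operatorname{div}u=0 .$$
This is (TNS) with
$$Q(u,v)=-\mathbb P\sum_k\partial_k(u^kJv)=\sum_{k,l=1}^dq_{kl}(D)(u^kv^l),\qquad q_{kl}(\xi)=-i\xi_k\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)Je_l.\tag{1}$$
Each component of $Q$ is thus given by a $d\times d$ matrix of Fourier multipliers. Their symbols are homogeneous of degree one and smooth away from $0$. Replacing $J$ by the identity gives (NS).

Let $\beta(s)=e^{-1/(1-s^2)}$ for $|s|<1$, and $\beta(s)=0$ otherwise. For $A\ge1$ and $0<\varepsilon\le1$, our data are
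$$u_0=A\,\beta(r-4)\,Jx\quad(d=2),\qquad u_0=A\,\beta(r-4)\,\beta(\varepsilon x_3)\,Jx\quad(d=3).\tag{2}$$
They are real, smooth, compactly supported and divergence free.

**Theorem 1.** *Let $d\in\{2,3\}$, and let $Q$ and $u_0$ be given by (1) and (2). There are absolute constants $c,A_0>0$ such that the following hold.*

*(a) (TNS) preserves incompressibility and has the Navier–Stokes scaling. Every divergence-free datum that is small enough in $BMO^{-1}$ gives a global solution. As for (NS), it is unique in a ball of the Koch–Tataru space.*

*(b) $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\ge cA$.*

*(c) If $A\ge A_0$, the smooth solution of (TNS) with datum $u_0$ has lifespan $T\le1$. Its extension by Picard iteration is infinite almost everywhere on the unit ball at time $1$, and so lies in no Besov space at that time.*

*(d) The solution of (NS) with datum $u_0$ is smooth and global, provided $\varepsilon\le\varepsilon_0(A)$ when $d=3$, where $\varepsilon_0(A)>0$.*

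Taking $A\to\infty$ with $\varepsilon\le\varepsilon_0(A)$ gives the Gallagher–Paicu theorem.

**Theorem 2.** *There is an absolute constant $A_1$ such that, for $A\ge A_1$, the smooth solution $u$ in (c) satisfies*
$$\liminf_{t\uparrow T}\ \frac{\|u(t)\|_{\dot B^s_{p,q}}}{|\log(T-t)|}>0\qquad\text{for all }s\in\mathbb R,\ 1\le p,q\le\infty .$$
*The same holds for the inhomogeneous Besov norms.*

### What is new

The new idea is the choice (1), together with the exact reduction in Lemma 3. It simplifies each of the four parts above.

1. One identity, the same in both dimensions, replaces the cone symbols and their sign computations.
2. Jensen's inequality replaces the dyadic induction.
3. The Koch–Tataru estimate applies as published, to the pair $(u,Ju)$.
4. No large-data theorem for (NS) is used. An explicit solution suffices for $d=2$, and one energy estimate for $d=3$.

Our operator and data differ from those of [GP], whose theorem asserts only their existence. The proof of Theorem 1 is complete at the end of Section 5. Section 6 proves Theorem 2.

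### Standard facts used

Besides the Koch–Tataru estimate, stated in Section 2, we use the maximum principle and the following local theory.

**(L1)** For divergence-free Schwartz data, (NS) and (TNS) each have a unique maximal solution that is continuous in time with values in every $H^k$. We call it the smooth solution. It continues as long as its $H^2$ norm stays bounded. This is the usual contraction argument in the algebra $H^2$.

**(L2)** For a Schwartz function $F_0\ge0$ on $\mathbb R^n$, the equation
$$\partial_tF=\Delta F+F^2,\qquad F(0)=F_0,\tag{3}$$
has a unique maximal solution that is bounded on compact subintervals of its interval of existence $[0,T)$. It is nonnegative, and smooth in time with values in the Schwartz class. If $T<\infty$, comparison with $m'=m^2$ gives $\|F(t)\|_\infty\ge1/(T-t)$. See [QS] for the basic theory of (3).

## 2. Small data: proof of (a)

The projector $\mathbb P$ gives $\operatorname{div}Q=0$, and the homogeneity of the symbols gives the scaling. Let
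$$\|u\|_X=\sup_{t>0}\sqrt t\,\|u(t)\|_\infty+\sup_{x,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{|y-x|<R}|u|^2\,dy\,dt\Big)^{1/2},$$
so that $\|u_0\|_{BMO^{-1}}=\|e^{t\Delta}u_0\|_X$. Koch and Tataru [KT] (see also [AF, §2]) proved that
$$B(u,v)(t)=\int_0^te^{(t-s)\Delta}\,\mathbb P\sum_k\partial_k(u^kv)\,ds$$
satisfies $\|B(u,v)\|_X\le M\|u\|_X\|v\|_X$ for all vector fields $u,v\in X$, divergence free or not.

Duhamel's formula for (TNS) is
$$u=e^{t\Delta}u_0-B(u,Ju),$$
and $|Ju|\le|u|$. If $\|u_0\|_{BMO^{-1}}\le1/(8M)$, the right side is a contraction of the ball $\|u\|_X\le1/(4M)$. This proves (a). ∎

## 3. The reduction

Let $n=d+2$, and write points of $\mathbb R^n$ as $y=(x,z)$ with $x\in\mathbb R^d$ and $z\in\mathbb R^2$. Put $\rho=(x_1^2+x_2^2+|z|^2)^{1/2}$. Call a function $F$ on $\mathbb R^n$ *invariant* if it depends only on $\rho$, and on $x_3$ when $d=3$. To such a function associate the swirling vector field on $\mathbb R^d$
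$$SF(x)=F(x,0)\,Jx .$$

**Lemma 3.** *If $F$ is an invariant Schwartz function, then*
$$\operatorname{div}SF=0,\qquad \Delta SF=S\Delta F,\qquad Q(SF,SF)=S(F^2).$$

*Proof.* Let $f=F(\cdot,0)$ and $u=fJx$. Since $f$ is radial in $x_h$, we have $Jx\cdot\nabla f=0$. Also $\operatorname{div}Jx=0$, so $\operatorname{div}u=0$. Next,
$$\Delta u=(\Delta f)Jx+2J\nabla f=\Big(\Delta f+\frac2r\,\partial_rf\Big)Jx=S\Delta F,$$
because the radial Laplacians of $\mathbb R^4$ and $\mathbb R^2$ differ by $\frac2r\partial_r$. Finally,
$$u\cdot\nabla u=f^2J^2x=-f^2x_h.\tag{4}$$
Hence $-J(u\cdot\nabla u)=f^2Jx=S(F^2)$. This field is divergence free by the first identity, so $\mathbb P$ leaves it unchanged. ∎

The second identity is classical for axisymmetric flows, and it gives $e^{t\Delta}S=Se^{t\Delta}$. The third is the reason for choosing (1): $J$ turns the centrifugal force of a vortex into a force that speeds the vortex up.

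The datum (2) is $u_0=SF_0$, where
$$F_0=A\,\beta(\rho-4)\,\beta(\varepsilon x_3)\ge0$$
and the last factor is omitted when $d=2$. Let $F$ be the solution of (3), with lifespan $T$. It is invariant, by uniqueness. By Lemma 3, **$u=SF$ is the smooth solution of (TNS)** on $[0,T)$.

Since $u$ vanishes where $r=0$, we have $\|F\|_\infty=\sup|u|/r\le\|\nabla u\|_\infty$. By (L2), $T$ is therefore exactly the lifespan of $u$.

Lemma 3 also shows that the Picard iterates of (TNS) are the images under $S$ of the Picard iterates of (3). The latter increase to a function $\bar F$, defined for all times and with values in $[0,\infty]$. By monotone convergence,
$$\bar F(t)=e^{t\Delta}F_0+\int_0^te^{(t-s)\Delta}\big(\bar F(s)^2\big)\,ds.\tag{5}$$
On $[0,T)$ every iterate is at most $F$, so $\bar F=F$ there by uniqueness. The extension of $u$ in Theorem 1(c) is $S\bar F$.

## 4. Large data and blow-up: proof of (b) and (c)

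The heat kernel is positive and $\beta(\varepsilon x_3)\ge\beta(x_3)$. So for each $t>0$ there is $c(t)>0$, independent of $A$ and $\varepsilon$, such that
$$e^{t\Delta}F_0(y)\ge c(t)A\qquad\text{for }|y|\le1.\tag{6}$$
This gives (b):
$$\|u_0\|_{\dot B^{-1}_{\infty,\infty}}=\sup_{t>0}\sqrt t\,\|e^{t\Delta}u_0\|_\infty\ge|Se^{\Delta}F_0(e_1)|\ge c(1)A .$$

For (c) we use the classical argument of Kaplan [K] and Fujita [F]. Fix $t_0>0$ and $|y|\le1$, and suppose that $\bar F(t_0,y)<\infty$. For $0\le t\le t_0$ put
$$m(t)=\big(e^{(t_0-t)\Delta}\bar F(t)\big)(y).$$
By (5) and Tonelli's theorem,
$$m(t)=m(0)+\int_0^te^{(t_0-s)\Delta}\big(\bar F(s)^2\big)(y)\,ds .$$
Since $m(t_0)=\bar F(t_0,y)$ is finite, $m$ is absolutely continuous. The heat kernel has mass one, so Jensen's inequality gives $m'\ge m^2$ almost everywhere. Integrating and using (6),
$$t_0\le\frac1{m(0)}-\frac1{m(t_0)}\le\frac1{c(t_0)A}.$$
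Consequently,
$$A>\frac1{t_0\,c(t_0)}\quad\Longrightarrow\quad \bar F(t_0,y)=\infty\ \text{ for all }|y|\le1,\ \text{ and hence }\ T\le t_0.\tag{7}$$
Taking $t_0=1$ proves (c). ∎

The argument used only (5), so it applies to every nonnegative solution of (5).

## 5. The Navier–Stokes solution is global: proof of (d)

**The case $d=2$.** Let $V=e^{t\Delta}\big(A\beta(r-4)Jx\big)$ on $\mathbb R^2$. By Lemma 3, $V=g(t,r)Jx$. By (4),
$$V\cdot\nabla V=-g^2x_h=\nabla\Pi,\qquad \Pi(t,x_h)=\int_r^\infty g(t,s)^2\,s\,ds .$$
So the heat flow $V$ solves (NS) for all time, with pressure $-\Pi$.

**The case $d=3$.** The idea of using data that vary slowly in one direction is due to Chemin and Gallagher [CG2]. Here the planar flow is explicit, so a direct estimate is enough. Constants are independent of $A$, $\varepsilon$ and $t$.

The heat kernel bounds in $\mathbb R^2$ give
$$\|V\|_{W^{2,\infty}}\le CA(1+t)^{-1},\qquad \|V\|_{H^2}\le CA(1+t)^{-1/2}.$$
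Since $\Delta\Pi=\sum_{k,l}\partial_k\partial_l(V^kV^l)$, Plancherel's theorem yields
$$\|\Pi\|_{H^2(\mathbb R^2)}\le C\|V\otimes V\|_{H^2}\le CA^2(1+t)^{-3/2}.$$

Let $h(t,x_3)$ be the one-dimensional heat flow of $\beta(\varepsilon x_3)$. Then $\|h\|_{W^{2,\infty}}\le C$ and $\|\partial_3h\|_{H^2(\mathbb R)}\le C\sqrt\varepsilon$. The heat flow of $u_0$ is $U=(hV,0)$, and
$$U\cdot\nabla U=h^2\nabla\Pi=\nabla(h^2\Pi)-E,\qquad E=2\Pi\,h\,\partial_3h\;e_3 .$$
With $N(t)=\|U(t)\|_{W^{2,\infty}}$, the bounds above give
$$\int_0^\infty N^2\,dt\le CA^2,\qquad\int_0^\infty\|E\|_{H^2(\mathbb R^3)}\,dt\le CA^2\sqrt\varepsilon.\tag{8}$$

Write the smooth solution of (NS) as $U+w$. Then $w(0)=0$ and
$$\partial_tw-\Delta w+\mathbb P\operatorname{div}(w\otimes w+U\otimes w+w\otimes U)=\mathbb PE .$$
Let $a=\|w\|_{H^2}$ and $b=\|\nabla w\|_{H^2}$. In $\mathbb R^3$ we have $\|w\|_\infty\le Cb$, so
$$\|w\otimes w\|_{H^2}\le C\|w\|_\infty\|w\|_{H^2}\le Cab,\qquad \|U\otimes w\|_{H^2}\le CNa .$$
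Take the $H^2$ inner product of the equation with $w$, and integrate the divergence by parts:
$$\tfrac12(a^2)'+b^2\le C_0ab^2+C_0Nab+\|E\|_{H^2}\,a .$$
As long as $C_0a\le\frac12$, Young's inequality gives
$$\tfrac12(a^2)'\le\tfrac12C_0^2N^2a^2+\|E\|_{H^2}\,a .$$
By Gronwall's lemma and (8),
$$a\le CA^2e^{CA^2}\sqrt\varepsilon .$$
Choose $\varepsilon_0(A)$ so that the right side is at most $1/(4C_0)$ for $\varepsilon\le\varepsilon_0(A)$. By continuity, $C_0a$ never reaches $\frac12$. The $H^2$ norm of $U+w$ stays bounded, and the solution is global by (L1).

This proves (d) and completes the proof of Theorem 1. ∎

## 6. A strengthening: proof of Theorem 2

The point is that the singularity forms away from the axis $r=0$. It then fills a whole circle, which is enough to make even the weakest norms diverge. Step 1 is a variant of an argument of Friedman and McLeod [FM]. Step 2 is an elementary localization in the spirit of Giga and Kohn [GK].

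By (7), $T\to0$ as $A\to\infty$, uniformly in $\varepsilon$. We may therefore assume that $T$ is smaller than any given absolute constant. Write $\tau=T-t$.

**Step 1. We have $F<3/\tau$ and $\Delta F\ge-3/\tau^2$.**

The ratio $(\beta''-|\beta'|)/\beta$ tends to $+\infty$ at $\pm1$, so it is bounded below on $(-1,1)$. Also $3/\rho\le1$ on the support of $F_0$. Hence $\Delta F_0\ge-\kappa F_0$ for an absolute constant $\kappa\ge1$. Assume $\kappa T\le\frac14$.

Let $L=\partial_t-\Delta-2F$. From (3),
$$L(\Delta F)=2|\nabla F|^2,\qquad LF=-F^2,\qquad L(tF^2)=F^2-2t|\nabla F|^2 .$$
So $H=\Delta F+\kappa F+\kappa tF^2$ satisfies $LH=2(1-\kappa t)|\nabla F|^2\ge0$ and $H(0)\ge0$. The maximum principle gives $H\ge0$, and therefore
$$\Delta F\ge-\kappa F-\tfrac14F^2.\tag{9}$$
In particular $\partial_tF\ge\frac12F^2$ wherever $F\ge4\kappa$.

Now $3/\tau\ge12\kappa$. So if $F(t,y)\ge3/\tau$, then $F(\cdot,y)$ would become infinite by time $t+\frac23\tau<T$, which is impossible. This proves the first bound. The second follows from (9) and $\kappa\le1/(4\tau)$.

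**Step 2. If $\operatorname{dist}(y_0,\operatorname{supp}F_0)\ge2$, then $F(t,y_0)<3/T$ for all $t<T$.**

On the ball $|y-y_0|\le2$ set
$$\varphi=(1-|y-y_0|^2)^3,\qquad G=4\tau+T\varphi .$$
There $|\Delta\varphi|\le C$ and $|\nabla\varphi|^2\le C|\varphi|$, with $C$ absolute. Since $G(t,y_0)\ge T$, it suffices to show that $FG<3$ on the ball.

This holds at $t=0$, where $F=0$. It also holds on the boundary sphere, where $G<0$. If it fails, there is a first time, and an interior point, at which $FG=3$.

At that point $G>\tau$ by Step 1, so $T|\varphi|=|G-4\tau|\le3G$. The function $W=3/G$ touches $F$ from above there, which forces $\partial_tW-\Delta W-W^2\le0$. But at the same point
$$\partial_tW-\Delta W-W^2=\frac3{G^2}\Big(1+T\Delta\varphi-\frac{2T^2|\nabla\varphi|^2}{G}\Big)\ge\frac3{G^2}(1-7CT).$$
This is positive for small $T$, a contradiction.

Fix $R$ so that the ball $|y|<R$ contains all points within distance $3$ of $\operatorname{supp}F_0$. By Step 2,
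$$|u(t,x)|\le3|x|/T\qquad\text{for }|x|\ge R,\ t<T.\tag{10}$$

**Step 3. For $\tau<T/3$ we have $\int_{|x|<R}|u|^2\,dx\ge c/\tau$.**

By (L2), the maximum of $F(t)$ is at least $1/\tau>3/T$. By Step 2 it is attained at a point $y_t$ within distance $2$ of $\operatorname{supp}F_0$. In particular $\rho(y_t)\ge1$.

By Step 1, the function $F+\frac3{2n\tau^2}|y-y_t|^2$ is subharmonic. So the mean of $F$ over the ball of centre $y_t$ and radius $\sqrt\tau$ is at least
$$\frac1\tau-\frac3{2n\tau}\ge\frac1{2\tau}.$$

Rotations of $(x_1,x_2,z)$ preserve $F$, and they move $y_t$ over a 3-sphere of radius at least $1$. They therefore give at least $c\tau^{-3/2}$ disjoint copies of this ball, all inside $|y|<R$. By polar coordinates and the Cauchy–Schwarz inequality,
$$\pi\int_{|x|<R}|u|^2\,dx=\int_{|y|<R}F^2\,dy\ge c\,\tau^{-3/2}\,\tau^{n/2}\,\tau^{-2}\ge\frac c\tau ,$$
since $n\le5$ and $\tau\le1$.

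**Step 4. One test function detects the blow-up in every norm.**

Choose a real Schwartz function $\Phi$ with $\widehat\Phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\Phi(0)=2$. After a dilation, $\Phi\ge1$ on $|x|\le R$. Let
$$\psi=\Phi\,Jx,\qquad I(t)=\int u\cdot\psi\,dx .$$
By Lemma 3, $Q(u,u)\cdot\psi=|u|^2\Phi$. Hence, for $\tau<T/3$,
$$I'(t)=\int\big(u\cdot\Delta\psi+|u|^2\Phi\big)\,dx\ge\frac12\int_{|x|<R}|u|^2\,dx-C\ge\frac c\tau-C,$$
with constants independent of $t$. Here we used Young's inequality on $|x|<R$, the bound (10) on $|x|\ge R$, and Step 3. Integrating,
$$I(t)\ge c\,|\log\tau|-C .$$

Finally, $\widehat\psi$ has compact support away from the origin. So only a fixed finite set $\Lambda$ of Littlewood–Paley blocks $\Delta_j$ contributes to $I$, and
$$I(t)\le\sum_{j\in\Lambda}\|\Delta_ju(t)\|_{L^p}\|\psi\|_{L^{p'}}\le C_{s,p,q}\,\|u(t)\|_{\dot B^s_{p,q}} .$$
The same estimate holds for the inhomogeneous blocks and norms. This proves Theorem 2. ∎
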